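# Sharp Low-Rate Capacity Results for Gaussian Relay and Interference Channels with Conferencing Receivers

Claude

*Autonomous unpublished manuscript*

*Abstract*—We determine what a conferencing link of small capacity $D$ is worth to two receivers that hear a signal equally well in independent noise. The basic case is Cover's relay channel. In its Gaussian version, decode-and-forward gains nothing and Gaussian compress-and-forward gains at most $D/2$. We prove that the true gain is $D-\Theta(D^2)$, and we determine the shortfall from $D$ up to a universal factor for all powers and link capacities. The coding scheme uses short codes at capacity, and the choice of the short codebook also carries information. We further prove that, for every $k$, the $k$-letter Cover–El Gamal inner bound with arbitrary distributions is strictly below the capacity of some Gaussian relay channels. Analogous results hold for every discrete memoryless channel with positive dispersion. Finally, on the boundary of the strong interference regime, we find the sum capacity of the Gaussian interference channel with bidirectional conferencing up to a quadratic term, whose order we determine.

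## I. INTRODUCTION

Base stations connected by a backhaul can help one another against noise and interference. Following Willems [1], this cooperation is modeled by conferencing links of finite capacity. The central questions are what the receivers should tell each other and how much rate this buys.

For the two-user Gaussian Interference Channel (IC) with conferencing receivers, Wang and Tse [2] found the capacity region to within a constant gap. Such a result says little about the value of a small link. Farsani and Khandani [3] tightened the outer bounds and showed that they are exact for certain physically degraded or one-sided channels with one link. Their schemes forward decoded messages, and so require one receiver to hear a signal better than the other.

The difficult case arises when neither receiver has this advantage. With one active transmitter and one link, it is the relay channel posed by Cover [4]. Write $C(D)$ for its capacity. The cut-set bound gives $C(D)\le C(0)+D$, and a series of converses [6]–[10] shows that this inequality is strict. The general relay problem remains open; a recently proposed characterization was refuted in [11]. For Gaussian noise, the best rate known to us is the compress-and-forward rate of Cover and El Gamal [5], combined with time-sharing and power control [12]. It never exceeds $C(0)+D/2$. Thus even the first-order value of cooperation was unknown, by a factor of at least two.

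We close this gap from the achievability side. Let $\psi(x)=\frac12\ln(1+x)$.

1. For the Gaussian relay channel with power $P$, the quantity $\psi(P)+D-C(D)$ equals $D^2/(\theta+D)$ up to a universal factor, where $\theta=P/(1+P)$ (Theorem 4). Hence $C'(0)=1$, and Gaussian compress-and-forward is suboptimal for small $D$ at every power.
2. No fixed finite-letter extension of the Cover–El Gamal inner bound gives the capacity of this channel, whatever distributions are used (Corollary 2). Comparable statements are known for the single-letter Han–Kobayashi and Marton bounds on particular discrete channels [13], [14].
3. For the Gaussian IC on the boundary of the strong interference regime, the sum-rate bound of [3] is tight to first order in both link capacities. We determine the order of its error, allowing any number of conferencing rounds (Theorems 3 and 5).

The scheme works as follows. A code of length $k$ operated at capacity is decoded by each receiver about half of the time. A receiver that fails is left with an uncertainty of order $\sqrt k$ nats. A receiver that succeeds can resolve that uncertainty, and needs only one bit to announce its success. Short codes ordinarily lose order $\sqrt k$ nats per block, which is as large as this gain. We recover the entire loss by letting the choice of the short codebook carry a message that both receivers decode.

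Formally, this is the Cover–El Gamal scheme on blocks of length of order $1/D^2$, with a new choice of auxiliary variables. Related ideas are forwarding only after successful decoding in fading channels [15], threshold decoding and dispersion [16], and conveying information through a transmission schedule [17]. A converse of order $D^2$ for one link is already in [7], [9]. Our interactive converse combines the method of [9] with the transportation method of [18].

Section II defines the models. Section III contains the results, and two converse proofs are placed in the appendices.

## II. CHANNEL MODELS

Rates are in nats. We write $H$ for discrete or differential entropy, $H_b$ for binary entropy, and $\mathrm{KL}$ for relative entropy. Also, $x^+=\max\{x,0\}$ and $\theta(x)=x/(1+x)$.

**Definition 1.** The two-user Gaussian IC is

$$Y_1=S_{11}X_1+S_{12}X_2+Z_1,\qquad Y_2=S_{21}X_1+S_{22}X_2+Z_2,\tag{1}$$

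where $Z_1,Z_2$ are independent standard Gaussian noises. Transmitter $j$ has average power $P_j$ and an independent uniform message for receiver $j$.

*Conferencing Decoders:* After $n$ channel uses, the receivers exchange messages for any finite number of rounds. Each message is a function of its sender's observation and the earlier messages. The product of the alphabet sizes used from receiver $j$ to receiver $l$ is at most $e^{nD_{jl}}$. The sum capacity under vanishing average error probability is denoted by $C_{\rm sum}$.

**Definition 2.** The *symmetric relay channel* has one input $X$. Its outputs $Y_1,Y_2$ are conditionally independent given $X$, each with the same law $W(\cdot|X)$. Receiver 1 is a relay with a link of capacity $D$ to receiver 2, which decodes the message. Its capacity is $C(D)$. In the Gaussian case, $Y_j=X+Z_j$ with power $P$, and we also write $C(P,D)$.

We recall the inner bound of [5, Th. 7], applied to blocks of $k$ channel uses. Let $(U,X)$ be arbitrary, subject to the power constraint if there is one, and let $V$ be generated from $(U,Y_1)$. For a relay with a noiseless link, the resulting rate is at most

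$$R^{(k)}(D)=\frac1k\sup\min\Big\{I(U;Y_1)+I(X;Y_2,V|U),\ I(X;Y_2)+kD-I(V;Y_1|U,X)\Big\}.\tag{2}$$

Time-sharing and the remaining auxiliary variables of [5] are absorbed into $U$. Thus (2) covers partial decode-and-forward, compress-and-forward, and their combination.

Define the *gain* and the *overhead* of $V$ by

$$g=I(X;V|U,Y_2),\qquad h=I(V;Y_1|U,X).$$

Then $g+h=I(V;Y_1|U,Y_2)$. In the symmetric channel $I(U;Y_1)=I(U;Y_2)$, so the minimum in (2) equals $I(X;Y_2)+\min\{g,kD-h\}$.

The coding theorem we need is the following case of [5, Th. 7]:

$$g+h\le kD\quad\Longrightarrow\quad kC(D)\ge I(X;Y_2)+g.\tag{3}$$

Both receivers decode the superposition layer $U$, the relay describes $V$ by Wyner–Ziv coding, and receiver 2 decodes $X$. The Gaussian case follows by the usual quantization argument [19].

Constant $U$ and Gaussian $X,V$ give the compress-and-forward rate $\psi(P)+G(P,D)$, where

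$$G(P,D)=\frac12\ln\frac{1+\theta(P)}{1+\theta(P)e^{-2D}}\le\frac{P}{1+2P}\,D.\tag{4}$$

Since $\psi$ is concave, time-sharing such schemes with power control yields at most $\psi(P)+D/2$.

## III. MAIN RESULTS

Part III.A develops the scheme for a general symmetric relay channel and shows that its block length must grow. Part III.B treats the Gaussian relay and interference channels.

### A. General Symmetric Relay Channel

Throughout, $W$ is Gaussian or has finite alphabets. Fix an admissible input law with single-letter mutual information $I_0$. Let $(X,Y_1,Y_2)$ consist of $k$ independent uses with this law. Write $w(y|x)$ for the block channel and $p(y)$ for its output density, and put

$$\imath(x,y)=\ln\frac{w(y|x)}{p(y)},\qquad \imath_j=\imath(X,Y_j).$$

**Theorem 1.** *For an integer $M\ge2$ and $\tau\ge\ln2$, let*

$$\begin{aligned}
g_0&=(1-e^{-\tau})\,\mathbb E\big[\mathbb 1\{\imath_1>\ln M+\tau\}(\ln M-\imath_2)^+\big]-2,\\
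h_0&=\ln2+H_b(e^{-\tau})+e^{-\tau}\ln M.
\end{aligned}\tag{5}$$

*If $0<kD\le g_0$, then*

$$C(D)\ge I_0+D\Big(1-\frac{h_0}{g_0}\Big).\tag{6}$$

*Proof of Theorem 1:* Let the auxiliary variable be an entire codebook,

$$U=(X(1),\dots,X(M)),$$

with independent codewords drawn from the block input law. Let $J$ be an independent uniform index, and set $X=X(J)$. Then $X$ has exactly the prescribed law, so $I(X;Y_2)=kI_0$.

If exactly one index $j$ satisfies $\imath(X(j),Y_1)>\ln M+\tau$, the relay sets $V=j$. Otherwise it sets $V=0$. Given $U$, the outputs depend on $J$ only through $X$. Hence

$$g=I(J;V|U,Y_2),\qquad h=H(V|U,J).$$

Given $(J,X,Y_1,Y_2)$, each unsent codeword has its original law and satisfies $\mathbb E\,e^{\imath(X(j),Y_1)}=1$. By Markov's inequality and the union bound, some unsent codeword passes the threshold with conditional probability at most $e^{-\tau}$.

In particular, $\mathbb P(V\notin\{0,J\})\le e^{-\tau}\le\frac12$. To describe $V$ given $J$, first say whether this event occurs. Then specify one of at most $M$ values if it does, and one of two values otherwise. This proves $h\le h_0$.

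To bound $g$, let $\pi(j)=\mathbb P(J=j|U,Y_2)$. The weights $\frac12\pi(j)+\frac12\mathbb 1\{j=V\}$ sum to at most one. Using them as a test distribution gives

$$H(J|U,Y_2,V)\le\ln2+\mathbb E\Big[\mathbb 1\{V\ne J\}\ln\frac1{\pi(J)}\Big].$$

Subtracting from $H(J|U,Y_2)$, we obtain

$$g\ge\mathbb E\Big[\mathbb 1\{V=J\}\ln\frac1{\pi(J)}\Big]-\ln2.$$

By Bayes' rule,

$$\ln\frac1{\pi(J)}=\ln M-\imath_2+\ell,\qquad \ell=\ln\frac{p(Y_2|U)}{p(Y_2)}.$$

The left side is nonnegative, so it is at least $(\ln M-\imath_2)^+-(-\ell)^+$. Moreover, $\mathbb E(-\ell)^+\le\mathbb E\,e^{-\ell}\le1$. On the event $\{\imath_1>\ln M+\tau\}$, the probability that $V=J$ given $(J,X,Y_1,Y_2)$ is at least $1-e^{-\tau}$. These facts give $g\ge g_0$.

Finally, let the relay describe $V$ in a fraction $kD/(g+h)\le1$ of the blocks and stay silent in the rest. By (3),

$$C(D)\ge I_0+\frac{Dg}{g+h}\ge I_0+D\Big(1-\frac{h_0}{g_0}\Big).$$

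∎

We now evaluate (6) for small $D$. Let $\sigma^2>0$ be the variance of the single-letter information density, and let $\rho<1$ be the correlation coefficient of $\imath_1$ and $\imath_2$. Choose

$$M=\lceil e^{kI_0}\rceil,\qquad \tau=2\ln(k\sigma^2).$$

As $k\sigma^2\to\infty$, we have $h_0\to\ln2$. The pair $(\imath_1-kI_0,\imath_2-kI_0)/(\sigma\sqrt k)$ converges in law to standard normal variables $(A,B)$ with correlation $\rho$. Its second moments are bounded, so the expectation in (5) converges after scaling. Using $(-B)^+=(|B|-B)/2$, we get

$$\frac{g_0}{\sigma\sqrt k}\longrightarrow\mathbb E\big[\mathbb 1\{A>0\}(-B)^+\big]=\frac{1-\rho}{\sqrt{8\pi}}.$$

For $0<\varepsilon<1$, take $k=\lfloor(1-\varepsilon)(1-\rho)^2\sigma^2/(8\pi D^2)\rfloor$. As $D/\sigma^2\to0$, we have $k\sigma^2\to\infty$, and eventually $kD\le g_0$. Applying Theorem 1 and letting $\varepsilon\to0$ gives

$$I_0+D-C(D)\le\big(8\pi\ln2+o(1)\big)\frac{D^2}{(1-\rho)^2\sigma^2}.\tag{7}$$

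No fixed block length can achieve a loss this small.

**Theorem 2.** *Let $\Gamma=2$ for the Gaussian channel, and $\Gamma=|\mathcal Y|$ for a channel with finite output alphabet $\mathcal Y$. For all $k\ge1$ and $0<D\le1$,*

$$R^{(k)}(D)\le C(0)+D-\frac{D}{14+4k\ln\Gamma+8\ln(2/D)}.\tag{8}$$

*Proof of Theorem 2:* See Appendix I. ∎

***Corollary 1.*** *Let $W$ have finite alphabets and a capacity-achieving input with $\sigma^2>0$. Then*

$$C(D)=C(0)+D-\Theta(D^2)\qquad(D\to0).$$

*For every $k$, we have $R^{(k)}(D)<C(D)$ for all sufficiently small $D>0$.*

*Proof of Corollary 1:* For a capacity-achieving input, $\mathbb E[\imath_j|X]$ is constant. Thus $\rho=0$, and (7) bounds $C(0)+D-C(D)$ by $O(D^2)$. Comparison with (8) proves the second assertion.

For the converse, Liu and Özgür [9] show that every function $V$ of $Y_1^n$ with $H(V|X^n)=n\eta$ satisfies

$$H(V|Y_2^n)\le n\big(\eta+2\sqrt{|\mathcal Y|\eta}\big).$$

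Fano's inequality then gives $C(D)-C(0)\le\max_{\eta\ge0}\min\{D-\eta,2\sqrt{|\mathcal Y|\eta}\}$, which is $D-\Omega(D^2)$. ∎

The corollary applies, for example, to every binary symmetric channel with crossover probability in $(0,\frac12)$.

### B. Gaussian Channels with Conferencing Receivers

We start with an outer bound that holds for any number of rounds. Without its last term, it is the bound (6-18) of [3].

**Theorem 3.** *For the Gaussian IC (1) with $|S_{12}|\ge|S_{22}|$, let $\theta=\theta(S_{12}^2P_2)$. Then*

$$C_{\rm sum}\le\psi(S_{11}^2P_1+S_{12}^2P_2)+D_{12}+D_{21}-\big(\sqrt{\theta+D_{12}}-\sqrt\theta\big)^2.\tag{9}$$

*Proof of Theorem 3:* See Appendix II. ∎

The next theorem is our main result.

**Theorem 4.** *There is a universal constant $c$ such that, for all $P>0$ and $D\ge0$, with $\theta=P/(1+P)$,*

$$\frac{D^2}{4(\theta+D)}\ \le\ \psi(P)+D-C(P,D)\ \le\ \frac{c\,D^2}{\theta+D}.\tag{10}$$

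*Proof of Theorem 4:* For the left inequality, apply (9) with $P_1=D_{21}=0$, $P_2=P$ and $S_{12}=S_{22}=1$, and note that $\sqrt{\theta+D}-\sqrt\theta\ge D/(2\sqrt{\theta+D})$.

For the right inequality, use the input $\mathcal N(0,P)$, so that $I_0=\psi(P)$. The centered single-letter information densities are

$$\xi_j=\tfrac12(T_j^2-Z_j^2),\qquad T_j=\frac{X+Z_j}{\sqrt{1+P}}.$$

The variables $T_j-Z_j$ and $T_j+Z_j$ are independent, and the product of their variances is $4\theta$. Hence, for every $P$, the variable $\xi_j/\sqrt\theta$ is distributed as a product of two independent standard normal variables. Also,

$$\operatorname{Cov}(\xi_1,\xi_2)=\tfrac14\operatorname{Cov}(T_1^2,T_2^2)=\theta^2/2.$$

Therefore $\sigma^2=\theta$ and $\rho=\theta/2$.

The estimate (7) is uniform over $0<P\le1$. Indeed, take any sequence of parameters with $D/\theta\to0$, and pass to a subsequence on which $\theta$ converges. The normalized summands have a fixed marginal law, so the Lindeberg condition holds. Also $\ln M\le k\theta+1$, so $h_0\to\ln2$. The derivation of (7) therefore applies along this subsequence.

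For $P\le1$ we have $8\pi\ln2/(1-\theta/2)^2<32$. So there is a universal $\delta_0>0$ such that

$$\psi(P)+D-C(P,D)\le32D^2/\theta\qquad\text{for } D\le\delta_0\theta.$$

For $D>\delta_0\theta$, ignoring the relay gives a loss of at most $D\le(1+1/\delta_0)D^2/(\theta+D)$. This proves (10) for $P\le1$.

For $P>1$, take the scheme for power one, add to $X$ an independent Gaussian vector of power $P-1$, and include this vector in $U$. The gain and overhead are unchanged, and $I(X;Y_2)=k\psi(P)$. Since $\frac12<\theta<1$, the bound for power one gives (10) after doubling $c$. ∎

***Corollary 2.*** *For every $P>0$ and every $k$, we have $R^{(k)}(D)<C(P,D)$ for all sufficiently small $D>0$. For every $k$, the bound (2) is also strictly below capacity on a nonempty open set of parameters $(a,P,D)$ of the channel $Y_1=aX+Z_1$, $Y_2=X+Z_2$.*

*Proof of Corollary 2:* By (10), the right side of (8) is below $C(P,D)$ for small $D$. This proves the first assertion.

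Fix such a pair $(P,D)$. By Fano's inequality, there is a finite code for which the mutual information per channel use between the message and its estimate exceeds the right side of (8). For this code, that mutual information is continuous in $a$, and it is an achievable rate by outer coding. The code remains admissible if $P$ and $D$ increase.

For $0<a<1$, the value of (2) is at most its value at $a=1$, because a stronger relay can simulate a weaker one. The right side of (8) is continuous. Hence the strict inequality persists when $a$ decreases slightly and $P,D$ increase slightly. ∎

We return to the IC, with both users and both links present.

**Theorem 5.** *Suppose that $|S_{12}|=|S_{22}|$, and that $A=S_{11}^2P_1$ and $B=S_{12}^2P_2$ are positive. As $(D_{12},D_{21})\to0$,*

$$C_{\rm sum}=\psi(A+B)+D_{12}+D_{21}-\begin{cases}\Theta(D_{12}^2),&|S_{21}|\ne|S_{11}|,\\ \Theta(D_{12}^2+D_{21}^2),&|S_{21}|=|S_{11}|.\end{cases}\tag{11}$$

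*The implied constants depend only on the gains and powers. One simultaneous exchange of messages achieves a rate of this form.*

*Proof of Theorem 5:* The converse follows from Theorem 3. When $|S_{21}|=|S_{11}|$, apply it also with the users interchanged.

For achievability, put $S=A+B$ and $b=|S_{21}/S_{11}|$, and measure both powers at receiver 1. Let $t=B/S$ if $b\ge1$, and $t=B/(2S)$ if $b<1$.

During a fraction $t$ of the time, user 2 transmits alone with power $S$, and receiver 1 spends its whole link as a relay. By Theorem 4, this contributes

$$t\,C(S,D_{12}/t)\ge t\psi(S)+D_{12}-O(D_{12}^2).$$

In the remaining time, the users have powers $A'=A/(1-t)$ and $B'=S-A'$. The other link has rate $D'=D_{21}/(1-t)$. There are three cases.

- If $b=1$, then $B'=0$. Theorem 4 gives user 1 the rate $\psi(S)+D'-O(D'^2)$.
- If $b>1$, then $B'=0$. Decode-and-forward through receiver 2 gives user 1 the rate $\min\{\psi(b^2S),\psi(S)+D'\}$. For small $D'$ this equals $\psi(S)+D'$.
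- If $b<1$, then $B'>0$. Receiver 2 decodes its message, treating interference as noise, and forwards a bin index. Receiver 1 decodes and removes $X_2$, and then decodes $X_1$. With Gaussian codebooks this achieves

$$R_1=\psi(A'),\qquad R_2=\min\Big\{\psi\Big(\frac{B'}{1+b^2A'}\Big),\ \psi\Big(\frac{B'}{1+A'}\Big)+D'\Big\}.$$

For small $D'$, these last two rates sum to $\psi(S)+D'$. In each case, adding the contributions of the two periods proves (11). ∎

Letting the structure of the inner code carry information also helps at moderate link rates, where it gives a closed-form bound.

**Theorem 6.** *For every $t\in(0,1]$, with $G$ as in (4),*

$$C(P,D)\ge\psi(P)+t\,G(P/t,D/t).\tag{12}$$

*Proof of Theorem 6:* By continuity of the right side, assume $t=m/k$ is rational. Let $U$ be a Haar-distributed $k\times k$ orthogonal matrix. Set $X=U(X',0)$, where $X'\sim\mathcal N(0,(P/t)I_m)$ is independent of $U$. The relay applies Gaussian compression to the first $m$ coordinates of $U^{\mathsf T}Y_1$, at rate $D/t$ per coordinate. Then $g+h=kD$ and $g=mG(P/t,D/t)$.

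The law of $X$ is rotation invariant. Its relative entropy from $\mathcal N(0,PI_k)$ is therefore that between the two laws of the squared norm. These are gamma laws with equal means and shapes $m/2$ and $k/2$. By Stirling's formula, their relative entropy tends to $\frac12(t^{-1}-1+\ln t)$ as $k\to\infty$ with $t$ fixed. Data processing gives

$$I(X;Y_2)=k\psi(P)-\mathrm{KL}\big(P_{Y_2}\,\|\,\mathcal N(0,(1+P)I_k)\big)\ge k\psi(P)-O(1).$$

Now apply (3) and let $k\to\infty$. ∎

***Remark.*** Ordinary bursty compress-and-forward achieves (12) with $\psi(P)$ replaced by $t\psi(P/t)$, which is strictly smaller for $t<1$.

The following table compares the schemes at $P=0.1$ and $D=0.1$. The third entry is a numerical optimum.

| Scheme | Rate (nats) |
|---|---|
| Decode-and-forward | 0.0477 |
| Gaussian compress-and-forward | 0.0553 |
| The same with time-sharing and power control | about 0.059 |
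| Theorem 6 with $t=0.15$ | 0.0654 |

## CONCLUSION

When two receivers hear a signal equally well in independent Gaussian noise, a small conferencing link is worth its full capacity up to a quadratic loss, and this loss is unavoidable. Gaussian compress-and-forward obtains at most half of the gain. No fixed finite-letter Cover–El Gamal bound reaches the capacity at all link rates. The same scheme gives the low-rate sum capacity of the Gaussian IC with bidirectional conferencing on the boundary of the strong interference regime.

We have not determined the coefficient of $D^2$, for which our upper and lower constants are far apart, or the exact capacity at a fixed positive $D$.

## APPENDIX I

### PROOF OF THEOREM 2

We show that, for every $m\ge0$,

$$g\le2(3+m)h+\Gamma^{k/2}e^{-m/2}.\tag{A.1}$$

This inequality is affine in $(g,h)$, so we may condition on $U$ and omit it. We may also assume that $V$ is finite. Indeed, $g$ is the supremum of its values over finite quantizations of $V$, and quantization cannot increase $h$. Define

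$$f_v(y)=\mathbb P(V=v|Y_1=y),\quad \varphi_v(x)=\mathbb P(V=v|X=x),\quad c_v(y)=\mathbb P(V=v|Y_2=y).$$

Then $c_v(Y_2)=\mathbb E[\varphi_v(X)|Y_2]$.

First we use the symmetry of the channel:

$$\begin{aligned}
h&\overset{a}{\ge}\sum_v\mathbb E\Big(\sqrt{f_v(Y_1)}-\sqrt{\varphi_v(X)}\Big)^2
\overset{b}{=}\sum_v\mathbb E\Big(\sqrt{f_v(Y_2)}-\sqrt{\varphi_v(X)}\Big)^2\\
&\ge\sum_v\mathbb E\operatorname{Var}\Big(\sqrt{\varphi_v(X)}\,\Big|\,Y_2\Big)
\overset{c}{\ge}\frac12\sum_v\mathbb E\Big(\sqrt{\varphi_v(X)}-\sqrt{c_v(Y_2)}\Big)^2.
\end{aligned}\tag{A.2}$$

Here (a) holds because relative entropy dominates squared Hellinger distance, and (b) holds because $(X,Y_1)$ and $(X,Y_2)$ have the same law. For (c), if $T\ge0$ and $\mu=\sqrt{\mathbb ET^2}$, then $\mathbb E(T-\mu)^2=2\mu(\mu-\mathbb ET)\le2\operatorname{Var}T$.

Next, for all $r\ge0$,

$$r\ln r-r+1\le\big(3+(\ln r)^+\big)(\sqrt r-1)^2.\tag{A.3}$$

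To check this, put $r=s^2$ and use $\ln s\le s-1$. For $s\le1$, the left side is at most $(2s+1)(s-1)^2$. For $s\ge1$, write $2s^2\ln s=(s-1)^2\ln r+2(2s-1)\ln s$ and apply the same estimate to the second term.

Let $L=\ln\big(\varphi_V(X)/c_V(Y_2)\big)$, so that $g=\mathbb EL$. Apply (A.3) with $r=\varphi_v(X)/c_v(Y_2)$, multiply by $c_v(Y_2)$, sum over $v$, and take expectations. Use $(\ln r)^+\le m+(\ln r-m)^+$, and $(\sqrt r-1)^2\le r$ for $r\ge1$. Together with (A.2), this gives

$$g\le2(3+m)h+\mathbb E(L-m)^+\le2(3+m)h+e^{-m/2}\,\mathbb E\,e^{L/2}.\tag{A.4}$$

It remains to bound the last moment. The distributions $\varphi(x)$ and $c(y_2)$ are the images of $w(\cdot|x)$ and $p_{Y_1|Y_2}(\cdot|y_2)$ under the same kernel $f$. Apply data processing for the convex function $r^{3/2}$, and then the Cauchy–Schwarz inequality. For any positive conditional density $q$,

$$\mathbb E\,e^{L/2}\le\mathbb E\sqrt{\frac{w(Y_1|X)}{p(Y_1|Y_2)}}\le\Big(\mathbb E\frac{w(Y_1|X)}{q(Y_1|Y_2)}\Big)^{1/2}\Big(\mathbb E\frac{q(Y_1|Y_2)}{p(Y_1|Y_2)}\Big)^{1/2}.$$

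The second factor is at most one. For finite $\mathcal Y$, uniform $q$ bounds the first factor by $|\mathcal Y|^{k/2}$. For the Gaussian channel, take $q(\cdot|y_2)=\mathcal N(y_2,2I_k)$. Then, whatever the law of $X$,

$$\mathbb E\frac{w(Y_1|X)}{q(Y_1|Y_2)}=\Big(\sqrt2\ \mathbb E\,e^{-Z_1^2/2+(Z_1-Z_2)^2/4}\Big)^k=2^k,$$

where $Z_1,Z_2$ are scalar. Substituting into (A.4) proves (A.1).

Choose $m=k\ln\Gamma+2\ln(2/D)$ and put $K=2(3+m)$. Then $g\le Kh+D/2$, and

$$\min\{g,kD-h\}\le\frac{g+K(kD-h)}{K+1}\le kD-\frac{kD-D/2}{K+1}\le k\Big(D-\frac{D}{2(K+1)}\Big).$$

Since $I(X;Y_2)\le kC(0)$, this proves (8). ∎

## APPENDIX II

### PROOF OF THEOREM 3

We first bound the effect of replacing a receiver's noise by fresh noise.

**Lemma 1.** *Let $X\in\mathbb R^n$ take finitely many values, with $\mathbb E\|X\|^2\le nP$, and let $\theta=\theta(P)$. Let $Z\sim\mathcal N(0,I_n)$ be independent of $X$. Let $V$ be finite and arbitrarily correlated with $(X,Z)$, and put $h=I(V;Z|X)$. If $\tilde Z\sim\mathcal N(0,I_n)$ is independent of $(X,V)$, then*

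$$-\sqrt{2n\theta h}\le I(X;X+Z|V)-I(X;X+\tilde Z|V)\le h+\sqrt{2n\theta h}.\tag{A.5}$$

*Proof of Lemma 1:* Put $Y=X+Z$ and $\tilde Y=X+\tilde Z$. These have the same law, so the middle term of (A.5) equals $h+\Delta$, where

$$\Delta=H(Y|V)-H(\tilde Y|V)=H(V|Y)-H(V|\tilde Y).$$

The estimator $\theta\tilde Y$ shows that the minimum mean square error of $X$ given $\tilde Y$ is at most $n\theta$.

For the upper bound we use Talagrand's inequality [20]: any law $\nu$ can be coupled with $\mathcal N(0,I_n)$ at mean square distance at most $2\,\mathrm{KL}(\nu\|\mathcal N(0,I_n))$. Applying it conditionally on $(X,V)$, we may assume that $\mathbb E\|Z-\tilde Z\|^2\le2h$.

Let $p_v$ be the density of $\tilde Y$ given $V=v$. The function $\ln p_v(y)+\|y\|^2/2$ is convex, with gradient $m_v(y)=\mathbb E[X|\tilde Y=y,V=v]$. Moreover, $\mathbb E\|Y\|^2=\mathbb E\|\tilde Y\|^2$ and $\mathbb E\langle X,Z-\tilde Z\rangle=0$. Therefore

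$$\Delta\le\mathbb E\big[\ln p_V(\tilde Y)-\ln p_V(Y)\big]\le\mathbb E\langle X-m_V(\tilde Y),Z-\tilde Z\rangle\le\sqrt{2n\theta h}.$$

For the lower bound we follow the method of [9]. Fix $s>0$ and put $\lambda=s/(1+s)$. With $N$ denoting an independent standard Gaussian vector, let

$$(TF)(z)=\mathbb E\,F\big(\sqrt{1-\lambda}\,z+\sqrt\lambda\,N\big).$$

For $F\ge0$ and any law $\nu$, Borell's reverse hypercontractivity inequality [21] and the variational formula for relative entropy give, respectively,

$$\mathbb E\ln(TF)(\tilde Z)\ge\frac1\lambda\ln\mathbb E\,F(\tilde Z)^\lambda\ge\mathbb E_\nu\ln F-\frac1\lambda\mathrm{KL}\big(\nu\|\mathcal N(0,I_n)\big).\tag{A.6}$$

Let $f_v(y)=\mathbb P(V=v|Y=y)$ and $Y_s=\sqrt{1+s}\,X+\tilde Z$. Given $(X,V)=(x,v)$, apply (A.6) with $F(z)=f_v(x+z)$ and $\nu=P_{Z|x,v}$. Then $(TF)(\tilde Z)=(Tf_v)(Y_s)$. Since $\sum_vTf_v=1$, averaging gives

$$H(V|Y_s)\le-\mathbb E\ln(Tf_V)(Y_s)\le H(V|Y)+(1+1/s)h.$$

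As an observation of $(X,V)$, the vector $Y_s$ is equivalent to the pair $(\tilde Y,\sqrt s\,X+N)$. The Gaussian maximum-entropy bound, applied conditionally on $\tilde Y$, thus gives

$$H(V|\tilde Y)-H(V|Y_s)\le I(X;\sqrt s\,X+N|\tilde Y)\le sn\theta/2.$$

Adding the last two inequalities yields $-\Delta\le h+h/s+sn\theta/2$. Optimizing over $s$ proves the lemma. ∎

Now consider a code for the IC with vanishing error probability. All channel variables below have length $n$. Let $V$ be the whole transcript of the conference, and put

$$h_j=I(V;Z_j|X_1,X_2),\qquad j=1,2.$$

A receiver reconstructs $V$ from its observation and its incoming messages. Hence $H(V|Y_1)\le nD_{21}$ and $H(V|Y_2)\le nD_{12}$. Independence of the noises gives

$$H(V|X_1,X_2,Y_1)\ge I(V;Z_2|X_1,X_2,Z_1)\ge h_2,$$

and likewise $H(V|X_1,X_2,Y_2)\ge h_1$.

By Fano's inequality and independence of the messages,

$$\begin{aligned}
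n(R_1+R_2)-o(n)&\le I(X_1;Y_1,V)+I(X_2;Y_2,V|X_1)\\
&=I(X_1,X_2;Y_1,V)+\Lambda\\
&\le n\psi(S_{11}^2P_1+S_{12}^2P_2)+nD_{21}-h_2+\Lambda,
\end{aligned}\tag{A.7}$$

where $\Lambda=I(X_2;Y_2,V|X_1)-I(X_2;Y_1,V|X_1)$.

We bound $\Lambda$ in two ways. Since $|S_{12}|\ge|S_{22}|$, we have $I(X_2;Y_2|X_1)\le I(X_2;Y_1|X_1)$. Thus

$$\Lambda\le I(X_2;V|Y_2,X_1)\le nD_{12}-h_1.\tag{A.8}$$

Also, $\Lambda=I(X_2;Y_2|V,X_1)-I(X_2;Y_1|V,X_1)$. If both noises are replaced by fresh noises independent of $(X_1,X_2,V)$, this difference becomes nonpositive by degradedness. Apply Lemma 1 to each receiver conditionally on $X_1$, and average using Jensen's inequality. Since $\theta(S_{22}^2P_2)\le\theta$, we obtain

$$\Lambda\le h_2+\sqrt{2n\theta h_1}+\sqrt{2n\theta h_2}.\tag{A.9}$$

Put $\eta=(h_1+h_2)/n$. Combining (A.7)–(A.9),

$$R_1+R_2\le\psi(S_{11}^2P_1+S_{12}^2P_2)+D_{21}+\min\big\{D_{12}-\eta,\ 2\sqrt{\theta\eta}\big\}+o(1).$$

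The minimum is largest at $\eta=(\sqrt{\theta+D_{12}}-\sqrt\theta)^2$, which gives (9). ∎
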